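\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\Sa}{\mathcal S}
\newcommand{\Sc}{\mathcal S^{\mathrm c}}
\newcommand{\Sh}{\mathcal S^{h}}
\newcommand{\CC}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\Lf}{\mathrm L}
\newcommand{\F}{\mathrm F}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Kos}{\mathrm{Kos}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{odd}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\contr}[5]{\Bigl(#1\;\underset{#3}{\overset{#2}{\rightleftarrows}}\;#4,\ #5\Bigr)}

\begin{document}

\title{\bf The sh-Lie algebra perturbation lemma and rectification over an arbitrary ring}
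\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be any commutative ring with $1$, let $(M\rightleftarrows\g,h)$ be a contraction of chain complexes of projective $R$-modules, and let $\partial$ be an sh-Lie algebra structure on $\g$, that is, a coalgebra perturbation on the divided power coalgebra $\Sc[s\g]$. The contraction singles out an integral form of $\Sc_\partial[s\g]$, which is $\Sc_\partial[s\g]$ itself when $h=0$ or $\mathbb Q\subseteq R$. Write $\LL$ for the loop Lie algebra of this form and $\CC$ for the classifying coalgebra functor.

\noindent{\bf Theorem.} {\sl The data determine naturally an sh-Lie algebra structure $\DD$ on $M$ and a Lie algebra twisting cochain $\tau\colon\Sc_\DD[sM]\to\LL$. Its adjoint is the injection of a contraction of $\CC[\LL]$ onto $\Sc_\DD[sM]$ whose retraction is a morphism of coalgebras as well. Free adjunction of generators enlarges $\LL$ to a differential graded Lie algebra $\widehat\LL$ with
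\[
\CC[\widehat\LL]\cong\Sc_\DD[sM]\otimes\Sc[sN],\qquad N\text{ a contractible chain complex.}
\]}%
Thus, over any ring, every such sh-Lie algebra is equivalent to a strict one. We also show that strict Lie algebras and sh-Lie algebras have the same homotopy theory. We determine exactly when the change of integral form is needed, and we prove that in odd characteristic no rectification can be natural.
\end{abstract}

{\narrower\noindent 2020 Mathematics Subject Classification: 17B55, 17B70, 16E45, 18N55\par}

\section{Introduction}

Higher homotopies and strict structures are related in two directions. When a differential graded Lie algebra is replaced by a smaller chain equivalent complex, the bracket survives as an sh-Lie (or $L_\infty$) structure; this is \emph{transfer}. In the other direction one starts from an sh-Lie algebra and looks for a larger equivalent complex on which the Jacobi identity holds strictly; this is \emph{rectification}. In characteristic zero both are possible, and the two kinds of algebras have the same homotopy theory \cite{Qu,Hi,Ko}.

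Huebschmann's sh-Lie algebra perturbation lemma \cite{Hsh} combines the two directions over a ring $R\supseteq\mathbb Q$. From a contraction of an sh-Lie algebra $(\g,\partial)$ onto $M$ it produces an sh-Lie structure $\DD$ on $M$, a twisting cochain from $\Sc_\DD[sM]$ to the loop Lie algebra $\LL\Sc_\partial[s\g]$, and a contraction of $\CC[\LL\Sc_\partial[s\g]]$ onto $\Sc_\DD[sM]$. The proof contracts the loop Lie algebra onto $\g$ and then applies the strict case \cite{Hlie}. Berglund \cite{Be}, again for $R\supseteq\mathbb Q$, obtained a retraction that is a morphism of coalgebras, with no connectivity hypothesis. He also showed that the symmetric homotopies he uses exist in general only when $R\supseteq\mathbb Q$. In positive characteristic, \cite{BCN} and \cite{LR} develop homotopy theories for algebras over operads in which the actions of the symmetric groups have been resolved. Those algebras are different from the differential graded Lie algebras and sh-Lie algebras considered here.

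The purpose of this paper is to remove the hypothesis $R\supseteq\mathbb Q$. The recursion for $\DD$ given in \cite{Hlie} adapts without difficulty. The trouble lies with the contractions. In characteristic $p$, neither $\Sc$ nor the free Lie algebra functor preserves chain equivalences \cite{CMN}, and the loop Lie algebra need not be chain equivalent to $\g$; compare Barr's computation of the Harrison cohomology of a polynomial ring \cite{Ba}. Nevertheless the following holds. Here sh-Lie algebras are taken on complexes of projective modules, which is no restriction over a field. There is no hypothesis of finiteness or connectivity.

\medskip\noindent{\bf Theorem.} {\sl Let $R$ be a commutative ring with $1$.

\noindent{\rm(1)} Given an sh-Lie algebra $\g$ and a contraction of $\g$ onto $M$, the complex $M$ acquires an sh-Lie algebra structure and the injection extends to an sh-Lie map, naturally in the data.

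\noindent{\rm(2)} Every sh-Lie algebra $\g$ becomes sh-isomorphic to a differential graded Lie algebra $L$ after addition of a contractible complex with zero brackets. Moreover, the given structure on $\g$ is exactly the one transferred from $L$ along a suitable contraction.

\noindent{\rm(3)} After inversion of the quasi-isomorphisms, differential graded Lie algebras with strict morphisms and sh-Lie algebras with sh-Lie maps yield equivalent $\infty$-categories, and hence equivalent homotopy categories.}

\medskip
The main points are (2) and (3). The precise perturbation lemma is Theorem \ref{main}. The idea is that the classifying coalgebra of a free Lie algebra has the expected homology over every ring, even when the Lie algebra does not. Therefore sh-Lie maps \emph{out of} a free Lie algebra extend over new generators. We kill the superfluous homology of the loop Lie algebra by adjoining generators, in the manner of Tate \cite{Ta}, and we carry along an sh-retraction, which guarantees that none of the homology of $\g$ is killed.

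Theorem \ref{main} differs from the rational statement in three respects: it changes the integral form of $\Sc[s\g]$, it asserts naturality only for $\DD$ and $\tau$, and it assumes projectivity. Section \ref{limits} shows that none of these qualifications can simply be omitted. One question is left open there, namely whether a natural rectification exists when $2$ is the only non-invertible prime.

\section{The perturbation lemma over an arbitrary ring}

Chain complexes are $\mathbb Z$-graded, differentials have degree $-1$, and the suspension satisfies $ds+sd=0$. The words \emph{projective} and \emph{split} refer to the underlying graded $R$-modules. A \emph{contraction}
\begin{equation}\label{con}
\contr{M}{\nabla}{\pi}{\g}{h}
\end{equation}
consists of chain maps $\nabla\colon M\to\g$, $\pi\colon\g\to M$ and an operator $h$ of degree $1$ with
\[
\pi\nabla=\Id,\quad dh+hd=\Id-\nabla\pi,\quad \pi h=0,\quad h\nabla=0,\quad hh=0 .
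\]
We use two elementary facts. A split exact sequence of chain complexes with contractible quotient splits in the category of chain complexes. A contracting homotopy $\kappa$ can be replaced by $\kappa d\kappa$, which has square zero.

All coalgebras, their morphisms and their subcoalgebras are coaugmented. We write $JC$ for the kernel of the counit and $\overline\Delta$ for the reduced diagonal. Linear maps on $JC$ are extended to $C$ by $1\mapsto0$.

Let $V$ be a projective graded module. Its \emph{symmetric coalgebra} is
\[
\Sc[V]=\Gamma[V_\ev]\otimes\Lambda[V_\od],
\]
cf.\ \cite[Section 3]{Hlie}. This is the Hopf subalgebra of the tensor coalgebra, with the shuffle product, generated by $V$ and the divided powers $\gamma_n(x)=x^{\otimes n}$ of the even elements. The component $\Sc_n[V]$ of \emph{length} $n$ is a direct summand of $V^{\otimes n}$. If $2$ is not a zero divisor, it consists of all invariant tensors. The primitives of $\Sc[V]$ are the elements of $V$. We write $\F_n$ for the part of length $\le n$ and $\pr$ for the projection to length $1$.

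We also need the Hopf algebra $\Sa[V]=\mathrm{Sym}[V_\ev]\otimes\Lambda[V_\od]$ in which $V$ is primitive. The canonical Hopf algebra morphism $\Sa[V]\to\Sc[V]$ is an isomorphism when $V_\ev$ is a rational vector space.

\begin{Lemma}\label{basic}
Let $U,U',V$ be projective, let $C=\Sc[U]\otimes\Sa[U']$, and let $*$ be the convolution product on $\mathrm{Hom}(C,C)$.

\noindent{\rm(a)} For each $t\colon JC\to V$ of degree zero there is a unique morphism of graded coalgebras $\overline t\colon C\to\Sc[V]$ with $\pr\,\overline t=t$.

\noindent{\rm(b)} Let $\Theta\colon C\to\Sc[V]$ be a coderivation along $\overline t$ which vanishes on a subcoalgebra $C'$. If $c\in JC$ and $\overline\Delta c\in C'\otimes C'$, then $\Theta(c)\in V$.

\noindent{\rm(c)} For $\varphi\colon JC\to U\oplus U'$ of odd degree, $Q=\varphi*\Id$ is a coderivation, and $QQ=(\varphi Q)*\Id$.
\end{Lemma}

\begin{proof}
The iterated diagonals give the unique coalgebra morphism $\overline t=\sum t^{\otimes n}\Delta^{(n)}$ into the tensor coalgebra that lifts $t$. In (b), the element $\Theta(c)$ is primitive. In (c), $Q$ is a coderivation because $\varphi$ has primitive values and $C$ is cocommutative; hence $QQ=(\varphi Q)*\Id+\varphi*\varphi*\Id$.

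It remains to see that $\overline t$ has values in $\Sc[V]$ and that $\varphi*\varphi=0$. After adding complements we may suppose the modules free. Write $R$ as a quotient of a torsion free ring and lift $t$ and $\varphi$. Over that ring the values of $\overline t$ are invariant tensors, and $\varphi*\varphi=-\varphi*\varphi$, so both claims hold. They persist in the quotient.
\end{proof}

For projective $K$, let $dK$ be a copy of $K$ with degrees lowered by one. The \emph{Koszul complex} is $\Kos(K)=\Sc[K]\otimes\Sa[dK]$, with the derivation given by $x\mapsto dx$, $\gamma_n(x)\mapsto\gamma_{n-1}(x)\,dx$ and $dx\mapsto 0$.

\begin{Lemma}\label{kos}
Each component of positive length of $\Kos(K)$ is contractible.
\end{Lemma}

\begin{proof}
For one even generator the differential is $\gamma_n(x)\mapsto\gamma_{n-1}(x)\,dx$, and for one odd generator it is $x(dx)^{n-1}\mapsto(dx)^n$. The general case follows by forming tensor products, direct sums and retracts.
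\end{proof}

Let $\g$ be a projective chain complex and $V=s\g$. An \emph{sh-Lie algebra structure} on $\g$ is a coderivation $\partial$ of $\Sc[V]$ of degree $-1$ which lowers the filtration and for which $Q=d+\partial$ has square zero. We write $\Sc_\partial[V]$ for the resulting differential graded coalgebra. The structure amounts to a map $\lambda=\pr\,\partial\colon\Sc[V]\to V$ which vanishes on $\F_1$ and satisfies
\begin{equation}\label{bianchi}
d\lambda+\lambda Q=0,\qquad\text{where }Q=(d\,\pr+\lambda)*\Id .
\end{equation}
An \emph{sh-Lie map} is a morphism $f$ of these differential graded coalgebras. We denote its linear part by $f_1$. We use the letter $Q$ for the differential of any coalgebra. For a coalgebra $C$ as in Lemma \ref{basic} with a differential, $\overline t\colon C\to\Sc_\partial[V]$ is a chain map if and only if
\begin{equation}\label{mc}
dt+\lambda\overline t=tQ .
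\end{equation}

As is customary when $2$ is not invertible, a \emph{graded Lie algebra} has, besides a graded skew bracket satisfying the graded Jacobi identity, a squaring operation $\Sq$ on elements of odd degree; cf.\ \cite{Hlie,Ne}. One requires $[z,z]=0$ for even $z$ and, for odd $x,x'$ of the same degree, arbitrary $y$, and $a\in R$,
\begin{gather*}
\Sq(ax)=a^2\Sq x,\qquad\Sq(x+x')=\Sq x+\Sq x'+[x,x'],\\
[\Sq x,y]=[x,[x,y]],\qquad[\Sq x,x]=0 .
\end{gather*}
A differential must be a derivation of the bracket with $d\Sq x=[dx,x]$. If $6$ is invertible, all this reduces to the usual definition, with $\Sq x=\frac12[x,x]$. A projective differential graded Lie algebra $L$ is an sh-Lie algebra with $\lambda$ concentrated in length two:
\[
\lambda(sx\cdot sy)=(-1)^{|x|+1}s[x,y],\qquad\lambda(\gamma_2(sx))=s\Sq x .
\]
Its coalgebra is the \emph{classifying coalgebra} $\CC[L]$. A \emph{Lie algebra twisting cochain} is a map $\tau\colon JC\to L$ of degree $-1$ such that $t=s\tau$ satisfies \eqref{mc}. Its \emph{adjoint} is $\overline\tau=\overline t\colon C\to\CC[L]$. If $L$ lies in a differential graded associative algebra, the condition reads $D\tau=\tau\cup\tau$. If $2$ is invertible, it is the master equation $D\tau=\frac12[\tau,\tau]$.

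Let $W=\bigoplus_{i\in I}W_i$ be a projective graded module, $\Lf[W]$ the free graded Lie algebra on it, and $\mathrm T[W]$ the tensor algebra. These are graded by \emph{weights}. A weight is a finitely supported function $\alpha\colon I\to\mathbb N$, which counts the letters from each $W_i$. Put $|\alpha|=\sum\alpha(i)$.

\begin{Lemma}\label{free}
The module $\Lf[W]$ is projective, and $\Lf[W]\to\mathrm T[W]$ is a split injection. Give $\Lf[W]$ the zero differential. Then, for $|\alpha|\ge2$, the component of weight $\alpha$ of $\CC[\Lf[W]]$ has a contracting homotopy which raises length by one.
\end{Lemma}

\begin{proof}
By passing to retracts and refining the weights, we may suppose each $W_i$ free of rank one. A given weight involves finitely many generators, only the parities of their degrees matter, and free Lie algebras commute with extension of scalars. So let $R=\mathbb Z$ and let $W$ be positively graded of finite rank.

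Let $k$ be a field and $L=\Lf[W]\otimes k$, so that the universal algebra is $\mathrm U[L]=\mathrm T[W]\otimes k$. The Poincar\'e--Birkhoff--Witt theorem for graded Lie algebras with squaring \cite[Theorem 8.2.2]{Ne} says that the associated graded algebra of $\mathrm U[L]$ is $\Sa[L]$. This determines the dimensions of the weight components of $L$ recursively, and independently of $k$. Hence the weight components of $\Lf[W]$, which are finitely generated abelian groups, are free. They inject into $\mathrm T[W]$ over every field, so they are direct summands.

The twisted tensor product $\CC[L]\otimes\mathrm U[L]$, filtered by total length, has associated graded complex $\Kos(sL)$. It is therefore a free resolution of $k$. Thus the homology of $\CC[L]$ is $\mathrm{Tor}^{\mathrm T[W]\otimes k}(k,k)$, which lies in the weights with $|\alpha|\le1$. A bounded complex of finitely generated free abelian groups that is acyclic over every field is contractible. Finally, within one weight, length and degree differ by a constant.
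\end{proof}

Let $C$ be as in Lemma \ref{basic}, with a coalgebra differential that preserves the length filtration, and let $W=s^{-1}JC$. Lemma \ref{basic}(a), applied to the identity of $JC$, shows that $\overline\Delta$ has values in $\Sc_2[JC]$. So the quadratic part of the differential of the cobar construction $\Omega C=\mathrm T[W]$ sends $W$ to sums of commutators and odd squares. Hence $\Lf[W]$ is a differential graded Lie subalgebra of $\Omega C$, the \emph{loop Lie algebra} $\LL C$. Desuspension is a Lie algebra twisting cochain $t_\LL\colon C\to\LL C$. We denote its adjoint by
\[
\eta\colon C\longrightarrow\CC[\LL C].
\]

Now let a contraction \eqref{con} and an sh-Lie structure $\partial$ on $\g$ be given. We transport the contraction to $V=s\g$, writing $h$ for $-shs^{-1}$, and we identify $sM$ with its image. Then $V=sM\oplus K\oplus B$, where $K=hV$ and $B=dK$, and $d\colon K\to B$ is bijective. Put
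\[
\Sh[s\g]=\Sc[sM\oplus K]\otimes\Sa[B]=\Sc[sM]\otimes\Kos(K),
\]
and let $j\colon\Sh[s\g]\to\Sc[s\g]$ be the canonical Hopf algebra morphism. The coderivation $Q^h=((d\,\pr+\lambda)j)*\Id$ satisfies $jQ^h=Qj$, so it has square zero by Lemma \ref{basic}(c). We write $\Sh_\partial[s\g]$ for the resulting differential graded coalgebra. The morphism $j$ is an isomorphism if $h=0$ or $\mathbb Q\subseteq R$.

\begin{Theorem}[Perturbation lemma]\label{main}
Let $R$ be a commutative ring with $1$, let \eqref{con} be a contraction of projective chain complexes, and let $\partial$ be an sh-Lie algebra structure on $\g$. Write $\LL=\LL\Sh_\partial[s\g]$.

\noindent{\rm(i)} The data determine naturally an sh-Lie algebra structure $\DD$ on $M$ and a morphism $\iota\colon\Sc_\DD[sM]\to\Sh_\partial[s\g]$ of differential graded coalgebras with linear part $\nabla$, hence a Lie algebra twisting cochain
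\[
\tau=t_\LL\,\iota\colon\Sc_\DD[sM]\longrightarrow\LL .
\]

\noindent{\rm(ii)} There is a contraction
\[
\contr{\Sc_\DD[sM]}{\overline\tau}{\Pi}{\CC[\LL]}{H}
\]
in which both $\overline\tau$ and $\Pi$ are morphisms of differential graded coalgebras.

\noindent{\rm(iii)} There are a differential graded Lie algebra $\widehat\LL$, obtained from $\LL$ by freely adjoining a projective module of generators, a contractible projective complex $N$, and an isomorphism
\[
\CC[\widehat\LL]\cong\Sc_\DD[sM]\otimes\Sc[sN]
\]
of differential graded coalgebras which carries $\overline\tau$ to the inclusion of the first factor. In particular, $\widehat\LL$ contracts onto $M$.
\end{Theorem}

\section{Proof of the first two assertions}

We begin with a form of the usual obstruction argument for twisting cochains; a recursion of the same kind occurs in \cite[Section 4]{Hsh}. Let $C$ be a coalgebra as in Lemma \ref{basic} with a differential, and let $C'$ be a differential graded subcoalgebra. We say that $C$ \emph{collapses to} $C'$ if $C$ is the union of a well-ordered increasing family of differential graded subcoalgebras $A_\alpha\supseteq C'$ such that, with $A_{<\alpha}=C'+\sum_{\beta<\alpha}A_\beta$,
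\begin{itemize}
\item the inclusion $A_{<\alpha}\subseteq A_\alpha$ is split and has contractible quotient;
\item $\overline\Delta(JA_\alpha)\subseteq A_{<\alpha}\otimes A_{<\alpha}$.
\end{itemize}
As a chain complex, $C$ is then the direct sum of $C'$ and the quotients $A_\alpha/A_{<\alpha}$. In particular $C/C'$ is contractible.

\begin{Lemma}\label{ext}
If $C$ collapses to $C'$, every morphism of differential graded coalgebras from $C'$ to the coalgebra $\Sc_\partial[V]$ of an sh-Lie algebra extends to $C$.
\end{Lemma}

\begin{proof}
By transfinite induction it suffices to extend from $A_{<\alpha}$ to $A_\alpha$. Extend the projection $t\colon JA_{<\alpha}\to V$ of the given morphism by zero on a complement. The coderivation $\Theta=Q\overline t-\overline tQ$ along $\overline t$ vanishes on $A_{<\alpha}$. By Lemma \ref{basic}(b) it induces a map
\[
\Theta=dt+\lambda\overline t-tQ\colon A_\alpha/A_{<\alpha}\longrightarrow V,
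\]
and $Q\Theta+\Theta Q=0$ becomes $d\Theta+\Theta Q=0$. Let $\kappa$ contract $A_\alpha/A_{<\alpha}$, and replace $t$ by $t+\Theta\kappa$ on $A_\alpha$. This does not change $\lambda\overline t$ on $A_\alpha$, which depends only on $t|A_{<\alpha}$. So $\Theta$ is replaced by
\[
\Theta+d\Theta\kappa-\Theta\kappa Q=\Theta-\Theta(Q\kappa+\kappa Q)=0 .\qedhere
\]
\end{proof}

Call a differential graded Lie algebra $L$ \emph{cellular} if, as a graded Lie algebra, $L=\Lf[\bigoplus_{i\in I}W_i]$ with $I$ well-ordered and each $W_i$ projective, and if
\[
dW_i\subseteq W_i\oplus\Lf\Bigl[\bigoplus_{i'<i}W_{i'}\Bigr].
\]
A loop Lie algebra $\LL C$ is cellular, with $W_n$ the desuspension of the component of length $n$ of $C$. For cellular $L$, let $\CC_\alpha$ be the component of weight $\alpha$ of the graded module $\CC[L]$.

\begin{Lemma}\label{cell}
{\rm(a)} Let $L$ be cellular. Let $C'\subseteq\CC[L]$ be a differential graded subcoalgebra which is a sum of components $\CC_\alpha$, among them all those with $|\alpha|\le1$. Then $\CC[L]$ collapses to $C'$.

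\noindent{\rm(b)} The morphism $\eta$ is injective, and $\CC[\LL C]$ collapses to $\eta(C)$.
\end{Lemma}

\begin{proof}
Compare two weights at the largest index where they differ. This is a well-ordering compatible with addition. The partial sums $\CC_{\le\alpha}$ and $\CC_{<\alpha}$ are subcomplexes, and $\overline\Delta\CC_\alpha\subseteq\CC_{<\alpha}\otimes\CC_{<\alpha}$ for $\alpha\ne0$.

The differential of $\CC_{\le\alpha}/\CC_{<\alpha}=\CC_\alpha$ is the sum of the differential considered in Lemma \ref{free} and a length preserving operator $d'$, induced by the components $W_i\to W_i$ of $d$. Let $|\alpha|\ge2$ and let $\kappa$ be the homotopy of that lemma. Then $\Id+d'\kappa+\kappa d'$ is a null-homotopic chain map. It is invertible, because $d'\kappa+\kappa d'$ raises length and the length is at most $|\alpha|$. Hence $\CC_{\le\alpha}/\CC_{<\alpha}$ is contractible.

In case (a), let $\mathcal A$ be the set of weights not occurring in $C'$. In case (b), put $C'=\eta(C)$ and $\mathcal A=\{\alpha:|\alpha|\ge2\}$. In both cases
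\[
\CC[L]=C'\oplus\bigoplus_{\alpha\in\mathcal A}\CC_\alpha,\qquad
\CC_\beta\subseteq C'+\CC_{<\beta}\quad\text{for }\beta\notin\mathcal A .
\]
In case (b) this holds because, for $c$ of length $n\geq 1$, the element $\eta(c)$ is the sum of $c\in sW_n$ and of terms with at least two letters, all from $W_1,\dots,W_{n-1}$. The same observation shows that $\eta$ is injective.

Put $A_\alpha=C'+\CC_{\le\alpha}$. By induction, $A_\alpha$ is the direct sum of $C'$ and the $\CC_\beta$ with $\beta\in\mathcal A$ and $\beta\le\alpha$. So $A_\alpha/A_{<\alpha}$ is $\CC_{\le\alpha}/\CC_{<\alpha}$ for $\alpha\in\mathcal A$, and it is zero otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(i)}]
We use the standard recursion, cf.\ \cite[Complement I]{Hlie}:
\begin{equation}\label{rec}
t=\nabla\pr-h\lambda\overline t\colon J\Sc[sM]\longrightarrow V,\qquad
\lambda_M=\pi\lambda\overline t .
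\end{equation}
It determines $t$ by induction on length, since $\lambda$ vanishes on $\F_1$. Put $\DD=\lambda_M*\Id$, $Q_M=d+\DD$ and $\Theta=Q\overline t-\overline tQ_M$. The contraction identities give
\[
dt=\nabla(d\,\pr+\lambda_M)-\lambda\overline t+hd\lambda\overline t,\qquad
tQ_M=\nabla(d\,\pr+\lambda_M)-h\lambda\overline tQ_M .
\]
Together with \eqref{bianchi}, this yields
\[
\pr\,\Theta=dt+\lambda\overline t-tQ_M=-h\lambda\Theta .
\]
If $\Theta$ vanishes on $\F_{n-1}$, it maps $\F_n$ into $V$ by Lemma \ref{basic}(b), and then $\Theta=-h\lambda\Theta=0$ on $\F_n$. Hence $\Theta=0$. Since $\pi t=\pr$, the morphism $\Sc[\pi]$ is a left inverse of $\overline t$, and so $Q_MQ_M=0$.

The values of $t$ lie in $sM\oplus K$. Therefore $\overline t=j\iota$ for a coalgebra morphism $\iota$ with values in $\Sc[sM\oplus K]\subseteq\Sh[s\g]$. The map $Q^h\iota-\iota Q_M$ has values in $\Sc[sM\oplus K]\otimes(R\oplus B)$, where $j$ is injective, and its composite with $j$ is $\Theta=0$. So $\iota$ is a chain map. No choices have been made.
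\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(ii)}]
Let $C=\Sh_\partial[s\g]$ and $C'=\iota(\Sc[sM])$. The projection $C\to\Sc[sM]$ is a left inverse of $\iota$, with kernel $T=\Sc[sM]\otimes J\Kos(K)$. Both maps preserve the length filtration. Hence
\[
A_n=C'+\F_nC=C'\oplus\F_nT .
\]
The quotient $A_n/A_{n-1}$ is the component of length $n$ of $T$ with the unperturbed differential, and this is contractible by Lemma \ref{kos}. Thus $C$ collapses to $C'$. By Lemma \ref{cell}(b), $\CC[\LL]$ collapses to $\eta(C)$.

Two applications of Lemma \ref{ext} extend the identity of $\Sc_\DD[sM]$ along $\overline\tau=\eta\iota$ to a morphism $\Pi$. The kernel of $\Pi$ is isomorphic to the cokernel of $\overline\tau$, which is contractible. Let $H$ be a contracting homotopy of square zero on this kernel, and zero on the image of $\overline\tau$.
\end{proof}

\begin{Remark}
Suppose $\mathbb Q\subseteq R$. Then all the functors involved are given by rational representations of symmetric groups. So Lemmas \ref{basic}--\ref{free}, apart from the claim that $\Lf[W]$ is projective, hold for arbitrary modules, with natural homotopies. The above constructions of $\Pi$ and $H$ use only these homotopies and the natural complements indicated. They therefore need no projectivity and are natural. In this way (i) and (ii) recover the theorem of \cite{Hsh}, with a coalgebra retraction as in \cite{Be}.
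\end{Remark}

\section{Enlarging the loop Lie algebra}

\begin{Lemma}\label{attach}
Let $L=\Lf[W]$ be cellular and let $r$ be an sh-Lie map from $L$ to an sh-Lie algebra $\mathfrak k$. Let $(P,d_P)$ be a projective complex, and let $a\colon P\to L$ and $b\colon P\to\mathfrak k$ be maps of degrees $-1$ and $0$ with
\[
da+ad_P=0,\qquad db=bd_P+r_1a .
\]
Put $L'=\Lf[W\oplus P]$, with differential $d_P+a$ on $P$. Then $L'$ is cellular, and $r$ extends to an sh-Lie map from $L'$ to $\mathfrak k$ whose linear part restricts to $b$ on $P$.
\end{Lemma}

\begin{proof}
Give $P$ a new largest index. The first identity says that $L'$ is a differential graded Lie algebra. The second says that $b$ extends $r$ to the differential graded subcoalgebra $\CC[L]\oplus sP$ of $\CC[L']$. Now apply Lemmas \ref{cell}(a) and \ref{ext}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(iii)}]
We construct cellular Lie algebras $\LL=L_0\subseteq L_1\subseteq\cdots$ and compatible sh-Lie maps $r$ from $L_n$ to $(M,\DD)$, starting with $r=\Pi$. Suppose $L_n$ has been constructed. Since $r\overline\tau=\Id$, we have $L_n=M\oplus N_n$ as a chain complex, where $N_n=\ker r_1$. In particular, $N_n$ is projective. Apply Lemma \ref{attach} with $P=sN_n$, $a=s^{-1}$ and $b=0$, and call the result $L_{n+1}$. The new generators lie in $N_{n+1}$ and satisfy $d(sx)+s(dx)=x$. So the inclusion $N_n\to N_{n+1}$ is null-homotopic.

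Let $\widehat\LL=\bigcup L_n=M\oplus N$, where $N=\bigcup N_n$. This Lie algebra is cellular, so $N$ is projective. With $\sigma$ denoting the sum of the inclusions, the sequence
\[
0\longrightarrow\bigoplus N_n\xrightarrow{\ \Id-\sigma\ }\bigoplus N_n\longrightarrow N\longrightarrow0
\]
is therefore split exact. The map $\Id-\sigma$ is homotopic to the identity, so $N$ is contractible.

Let $\kappa$ contract $sN$, and let $q\colon s\widehat\LL\to sN$ be the projection. Put
\[
u_0=q\,\pr\,(\Id-\overline\tau r),\qquad u=d\kappa u_0+\kappa u_0Q\colon\ J\CC[\widehat\LL]\longrightarrow sN .
\]
Then $u$ is a chain map. Like $u_0$, it is the identity on $sN$ and vanishes on the image of $\overline\tau$. Hence the pair $(\pr\,r,u)$ satisfies \eqref{mc} for the direct sum of $(M,\DD)$ and the complex $N$ with zero brackets. It defines a morphism
\[
\CC[\widehat\LL]\longrightarrow\Sc_\DD[sM]\otimes\Sc[sN]
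\]
whose composite with $\overline\tau$ is the inclusion of the first factor. Its linear part is bijective, so the length filtration shows that it is an isomorphism.
\end{proof}

We can now prove a converse of the Lie algebra perturbation lemma of \cite{Hlie}.

\medskip\noindent{\bf Complement I.} {\sl Apply Theorem \ref{main} to the trivial contraction $M=\g$, $h=0$. Then there is a contraction of $\widehat\LL$ onto $\g$ for which the recursion \eqref{rec} returns precisely the structure $\partial$ and the universal twisting cochain $t_\LL$.}

\begin{proof}
Here $\DD=\partial$, $\tau=t_\LL$ and $\LL=\Lf[W]$, where $W=\g\oplus W'$ and $W'=\bigoplus_{n\ge2}s^{-1}\Sc_n[s\g]$. Consider the map
\[
\g\oplus W'\oplus W'\longrightarrow\widehat\LL,\qquad(x,w,w')\longmapsto x+w+dw' .
\]
It is a split injection. Indeed, project $\widehat\LL$ onto $\Lf[W]\subseteq\mathrm T[W]$. The component in $W\otimes W$ is, up to signs, the reduced diagonal of $w'$. From it $w'$ can be recovered linearly, because $\Sc_n[s\g]$ is a direct summand of $(s\g)^{\otimes n}$. The component in $W$ then yields $x+w$.

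Both $\widehat\LL/\g\cong N$ and $W'\oplus dW'$ are contractible. Hence
\[
\widehat\LL=\g\oplus(W'\oplus dW')\oplus N'
\]
for some contractible subcomplex $N'$. Let $\nabla'$ and $\pi'$ be the inclusion of and the projection to $\g$. Let $h'$ vanish on $\g\oplus W'$, be inverse to $d$ on $dW'$, and be a contracting homotopy of square zero on $N'$. Transport these maps to the suspension.

The map $t=st_\LL$ satisfies $\pi't=\pr$, $h't=0$ and $dt+\lambda'\overline t=tQ$, where $\lambda'$ is the structure map of $\widehat\LL$. Applying $h'$ to the last equation gives
\[
t=\nabla'\pi't+h'dt=\nabla'\pr-h'\lambda'\overline t .
\]
Applying $\pi'$ to it gives $\pi'\lambda'\overline t=\pr\,\partial$. These are the equations \eqref{rec}.
\end{proof}

\section{Inverting the quasi-isomorphisms}

Let $\mathsf{Lie}$ be the category of all differential graded Lie algebras over $R$, let $\mathsf{Lie}^{\mathrm p}$ be the full subcategory of the projective ones, and let $\mathsf{Sh}$ be the category of sh-Lie algebras and sh-Lie maps. A morphism is a \emph{quasi-isomorphism} if its linear part induces an isomorphism on homology. Nerves and localizations are formed in a larger universe.

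\begin{Theorem}\label{hot}
After inversion of the quasi-isomorphisms, the functors
\[
\mathsf{Lie}\longleftarrow\mathsf{Lie}^{\mathrm p}\longrightarrow\mathsf{Sh}
\]
induce equivalences of $\infty$-categories. Two projective differential graded Lie algebras which are joined by a chain of quasi-isomorphisms in $\mathsf{Sh}$ are joined by a chain of strict quasi-isomorphisms.
\end{Theorem}

In characteristic zero the loop Lie algebra provides an inverse functor. This is not available here, and instead we rectify finite diagrams.

Let $\mathcal P$ be a finite poset in which any two elements that have a common lower bound have a greatest one. Let $\mathcal P_0\subseteq\mathcal P$ be downward closed. A diagram $L\colon\mathcal P_0\to\mathsf{Lie}^{\mathrm p}$ is \emph{cellular} if it has the following form. Each $p$ is assigned a well-ordered direct sum $W(p)$ of projective modules, $L(p)=\Lf[\bigoplus_{q\le p}W(q)]$, and the morphisms are the inclusions. Moreover, for each summand $W_i$ of $W(p)$, the module $dW_i$ lies in the sum of $W_i$ and the Lie algebra generated by the earlier summands of $W(p)$ and by the $W(q)$ with $q<p$.

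\begin{Lemma}\label{diag}
Let $X\colon\mathcal P\to\mathsf{Sh}$ be a diagram, $L$ a cellular diagram on $\mathcal P_0$, and $r\colon L\to X|\mathcal P_0$ a natural transformation. Then $L$ and $r$ extend to $\mathcal P$ in such a way that $L$ is cellular and $r(p)$ is a quasi-isomorphism for all $p\notin\mathcal P_0$. The same holds with $\mathsf{Lie}$ in place of $\mathsf{Sh}$.
\end{Lemma}

\begin{proof}
It suffices to extend over one minimal element $p$ of $\mathcal P\setminus\mathcal P_0$. The Lie algebra $L^0=\Lf[\bigoplus_{q<p}W(q)]$ is cellular with respect to any linear refinement of the order of $\mathcal P$. Let
\[
C'=R+\sum_{q<p}\CC[L(q)]\subseteq\CC[L^0].
\]
For a weight $\alpha\ne0$, consider the elements $q<p$ such that all letters of $\alpha$ belong to $L(q)$. If there are any, there is a least one, by the hypothesis on $\mathcal P$. By naturality, the composites $L(q)\to X(q)\to X(p)$ for these $q$ therefore agree on $\CC_\alpha$. So they define a morphism of differential graded coalgebras on $C'$. By Lemmas \ref{cell}(a) and \ref{ext}, it extends to an sh-Lie map $r\colon L^0\to X(p)$.

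Given $r\colon L^n\to X(p)$, let $P$ be the free module, with zero differential, on all homogeneous pairs $(z,x)\in L^n\times X(p)$ with $dz=0$ and $r_1z=dx$, the pair having the degree of $x$. Apply Lemma \ref{attach} with $a(z,x)=z$ and $b(z,x)=x$ to obtain $L^{n+1}$. On $L(p)=\bigcup L^n$, the map $r_1$ is injective on homology by construction. The pairs $(0,x)$ show that it is surjective on homology.

For $\mathsf{Lie}$, use the universal property of free Lie algebras in place of the extension lemmas.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hot}]
Let $\mathsf E$ be $\mathsf{Lie}$ or $\mathsf{Sh}$. Write $w\mathsf E^{[n]}$ for the category of diagrams $[n]=\{0<\dots<n\}\to\mathsf E$ and objectwise quasi-isomorphisms. The nerves of these categories form the Rezk nerve of $\mathsf E$, and the complete Segal space generated by the Rezk nerve is, naturally, that of the localization \cite{MG}. It therefore suffices to show that
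\[
w(\mathsf{Lie}^{\mathrm p})^{[n]}\longrightarrow w\mathsf E^{[n]}
\]
induces a weak equivalence of nerves for every $n$. The last assertion of the theorem is then the statement about path components for $n=0$.

Fix $X\in\mathsf E^{[n]}$. Let $\mathcal K$ be the category of diagrams $Y\colon[n]\to\mathsf{Lie}^{\mathrm p}$ equipped with an objectwise quasi-isomorphism $Y\to X$ in $\mathsf E$, the morphisms being the strict ones over $X$. By Quillen's Theorem A \cite{QA}, it suffices to show that $\mathcal K$ is weakly contractible. It is non-empty by Lemma \ref{diag}.

By simplicial approximation \cite{Ka}, every map from a sphere to the nerve of $\mathcal K$ is represented by a functor $Y\colon\Sigma\to\mathcal K$, where $\Sigma$ is the poset of non-empty faces of an iterated barycentric subdivision of the boundary of a simplex. Let $\Sigma^+$ be $\Sigma$ with a largest element $\infty$ adjoined. The posets $\Sigma\times[n]$ and $\Sigma^+\times[n]$ satisfy our hypothesis on lower bounds.

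The strict case of Lemma \ref{diag}, with $\mathcal P_0$ empty, gives a cellular diagram $L$ on $\Sigma\times[n]$ and a strict objectwise quasi-isomorphism $L\to Y$. Compose it with $Y\to X$. Then apply the lemma for $\mathsf E$ to $\Sigma\times[n]\subseteq\Sigma^+\times[n]$ and the diagram $(\sigma,i)\mapsto X(i)$. We obtain natural transformations
\[
Y\longleftarrow L|\Sigma\longrightarrow L(\infty)
\]
of functors from $\Sigma$ to $\mathcal K$, the last of which is constant. So $Y$ is null-homotopic.
\end{proof}

\section{The limits of the perturbation lemma}\label{limits}

We first determine when the unmodified loop Lie algebra of \cite{Hsh} can be used in Theorem \ref{main}(ii). The answer does not depend on $\partial$.

\medskip\noindent{\bf Complement II.} {\sl The adjoint of the twisting cochain $t_\LL\, j\iota\colon\Sc_\DD[sM]\to\LL\Sc_\partial[s\g]$ is a chain equivalence if and only if $h(\g_\od)$ is a rational vector space. In that case $j$ is an isomorphism.}

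\begin{proof}
Up to a shift, $h(\g_\od)$ is isomorphic to $B_\ev$. If it is rational, $j$ is an isomorphism and Theorem \ref{main}(ii) applies.

Suppose it is not. Then some prime $p$ does not act bijectively on some localization $(B_\ev)_{\mathfrak m}$ at a maximal ideal. This localization is free and non-zero, and $p\in\mathfrak m$. Chain equivalences survive reduction modulo $\mathfrak m$. So we may assume that $R$ is a field of characteristic $p$ and that there is a homogeneous $y\ne0$ in $B_\ev$. By Lemma \ref{cell}(b) it is enough to show that the cokernel $Z$ of $\overline t=j\iota$ has non-zero homology.

The length filtration of $Z$ has quotients $\Sc_n[V]/\Sc_n[sM]$. These are acyclic for $n<p$, since $\Sc_n$ is then a natural summand of the tensor power. As $dy=0$, the element $\gamma_p(y)$ is a cycle of $\Sc_p[V]$. It can therefore be completed to a cycle $z$ of $Z$ by terms of length less than $p$.

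Choose a homogeneous linear form $\varphi$ on $V$ with $\varphi(y)=1$ which vanishes on $sM\oplus K$. Let $\psi$ be the $p$-th power of $\varphi\,\pr$ in the differential graded commutative algebra dual to $\Sc_\partial[V]$. Being the $p$-th power of an even element, $\psi$ is a cocycle. It descends to $Z$, since $\psi\overline t=(\varphi t)^p=0$. Finally $\psi(z)=\varphi(y)^p=1$, so $z$ is not a boundary.
\end{proof}

Next we show that the enlargement in (iii) is necessary and cannot be made natural, even with respect to strict automorphisms and even if no retraction is asked for.

\medskip\noindent{\bf Complement III.} {\sl Let $p$ be an odd prime which is not invertible in $R$. There is an sh-Lie algebra $(\g,\partial)$, free of finite rank, on which $G=\mathbb Z/p$ acts by strict automorphisms, with the following property. If $L$ is a projective differential graded Lie algebra with a $G$-action, no equivariant Lie algebra twisting cochain $\Sc_\partial[s\g]\to L$ has a chain equivalence as its linear part.}

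\begin{proof}
The example is defined over $\mathbb Z$, so we may pass to a residue field of characteristic $p$. Write $\Tr=\sum_{\sigma\in G}\sigma$, and call the elements of its image \emph{traces}.

\emph{An operation.} Let $C=\Sc_\partial[V]$ be the coalgebra of any sh-Lie algebra. For a boundary $y=dw\in V$ of even degree, put
\[
\beta(y)=[Q\gamma_p(y)]\in\mathrm H(\F_{p-1}C).
\]
This is modelled on the homology classes of free Lie algebras found in \cite{CMN}. It is the image of $[\gamma_p(y)]\in\mathrm H(\Sc_p[V])$ under the connecting homomorphism, so it is natural for sh-Lie maps. It is additive, because the cross terms of $\gamma_p(y+y')$ are boundaries in $\Sc_p[V]$:
\[
i\,\gamma_i(y)\gamma_{p-i}(y')=d\bigl(w\,\gamma_{i-1}(y)\gamma_{p-i}(y')\bigr),\qquad0<i<p .
\]
A quasi-isomorphism induces an isomorphism on $\mathrm H(\F_{p-1}C)$, since $\Sc_n$ preserves quasi-isomorphisms for $n<p$.

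\emph{The example.} Let $\Sc_\partial[U]$ be given, together with a chain map $f$ from $J\Sc_\partial[U]$ to a complex $P$ which vanishes on $U$. Let the pair $(\lambda,s^{-1}f)$ act on $\Sc[U\oplus s^{-1}P]$ through the projection to $\Sc[U]$. It satisfies \eqref{bianchi} and so defines a central extension. We use this construction twice.

Let $X=X_1\oplus\dots\oplus X_p$, where $X_i$ has basis $x_i,dx_i$ with $|x_i|=2$. The group $G$ permutes the summands cyclically, and $\Sc[X]$ is graded by $\mathbb N^p$. Start with the zero structure on $X$, and let $f$ be the projection onto the component $X_1\otimes\dots\otimes X_p$ of multidegree $(1,\dots,1)$. Call the desuspension of this component $Y$, with the same multidegree. We obtain a multigraded differential coalgebra on $X\oplus Y$. Let $P$ be its component of multidegree $(p,\dots,p)$, and extend again by the projection onto $P$. The result is an sh-Lie structure with $s\g=X\oplus Y\oplus s^{-1}P$; call its coalgebra $C$. Put
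\[
c=x_1\cdots x_p\in C,\qquad w=s^{-1}c\in Y,\qquad y=dw\in Y .
\]
These elements are $G$-invariant, $Qc=dc+w$, and $y$ is non-zero of degree $2p-2$.

\emph{The class $\beta(y)$ is not a trace.} The component of multidegree $(p,\dots,p)$ of $\F_{p-1}C$ is $s^{-1}P$, and $\beta(y)=[s^{-1}\gamma_p(y)]$. So we must show that $[\gamma_p(y)]$ is not a trace in $\mathrm H(P)$.

Filter $P$ by the number of factors from $X$. The quotients are
\[
\Sc_m[X_1]\otimes\dots\otimes\Sc_m[X_p]\otimes\Sc_{p-m}[Y],\qquad 0\le m\le p .
\]
They are acyclic for $m>0$ by Lemma \ref{kos}, so $\mathrm H(P)=\mathrm H(\Sc_p[Y])$. The acyclic complex $Y$ is a direct sum of complexes with a basis $a$, $b=da$. Applied to such a summand, $\Sc_n$ is acyclic for $0<n<p$, and also for $n=p$ if $a$ is even. If $a$ is odd, $\Sc_p$ has zero differential and basis $\gamma_p(b)$, $a\gamma_{p-1}(b)$, in degrees $p|b|$ and $p|b|+1$. Since $w$ spans $Y_{2p-1}$, the only summand with $|b|=|y|$ is spanned by $w$ and $y$. Hence $\mathrm H_{p|y|}(P)$ is one-dimensional with basis $[\gamma_p(y)]$. The group acts trivially on it, so $\Tr$ is zero there.

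\emph{A rectification would make it a trace.} Let $t\colon JC\to sL$ be an equivariant solution of \eqref{mc} whose linear part is a quasi-isomorphism. Evaluation at $c$ gives
\[
t(w)=d\,t(c)-t(dc)+\sum_{\{S,S'\}}\lambda_L\bigl(t(x_S)\,t(x_{S'})\bigr).
\]
Here $x_S=\prod_{i\in S}x_i$, and the sum runs over the partitions of $\{1,\dots,p\}$ into two non-empty blocks. Since $p$ is odd, $G$ permutes these partitions freely. Also $dc=\Tr(dx_1\cdot x_2\cdots x_p)$. Thus $t(w)=d\,t(c)+\Tr v$ for some $v\in sL$, and so $t(y)=\Tr dv$. By additivity and naturality, $\beta(t(y))=\Tr\beta(dv)$. But $\overline t$ induces an equivariant isomorphism on $\mathrm H(\F_{p-1})$ which sends $\beta(y)$ to $\beta(t(y))$. So $\beta(y)$ is a trace, a contradiction.
\end{proof}

We do not know whether a similar obstruction exists for $p=2$.

\begin{Remark}
The contraction in (ii) cannot be natural unless all primes, including $2$, are invertible. Take $s\g=X$ as above, with $\partial=0$, $M=0$ and $C=\Sc[X]$. The projection of $\CC[\LL C]$ onto the weights with $|\alpha|\le1$ is an equivariant chain retraction for $\eta$. So a natural $H$ would give an equivariant contracting homotopy $\kappa$ of the summand $X_1\otimes\dots\otimes X_p$ of $C$. The top degree of this summand is spanned by $c$. Hence $c=\kappa\,dc=\Tr\kappa(dx_1\cdot x_2\cdots x_p)\in pRc$, and $p$ is invertible.
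\end{Remark}

\begin{Remark}
Projectivity cannot be dropped from the rectification statement, even if $\Sc$ is defined for all modules by means of the divided power algebra. Let $R=\mathbb Z$ and $V=(\mathbb Z/3)x\oplus(\mathbb Z/9)z$, with $x$ even and $d=0$. Since $\Gamma_3(\mathbb Z/3)\cong\mathbb Z/9$, we may take $\lambda(\gamma_3x)=z$ as the only bracket. For a twisting cochain into a Lie algebra, $t(z)-d\,t(\gamma_3x)$ is the bracket of $t(x)$ and $t(\gamma_2x)$, which is annihilated by $3$. So the non-zero class $3z$ is sent to a boundary.

The divided powers cannot be dropped either. An $L_\infty$ structure given merely by multilinear brackets is a perturbation on $\Sa[V]$. Over a field of characteristic $p$, let $x$ be even and take $x^p\mapsto z$ as the only bracket. Since $x^p$ is primitive, every twisting cochain into a Lie algebra sends $z$ to a boundary. By Theorem \ref{main}(i) and Complement I, multilinear brackets arise by transfer from a projective differential graded Lie algebra exactly when they are induced, through $\Sa[V]\to\Sc[V]$, by an sh-Lie structure in our sense.
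\end{Remark}

\section{The proof of the theorem in the introduction}

Assertion (1) is Theorem \ref{main}(i), the sh-Lie map being $j\iota$. For (2), apply Theorem \ref{main}(iii) to the trivial contraction of $\g$ onto itself and put $L=\widehat\LL$. The isomorphism $\CC[L]\cong\Sc_\partial[s\g]\otimes\Sc[sN]$ is an sh-isomorphism between $L$ and $\g\oplus N$, and Complement I supplies the contraction. Assertion (3) is Theorem \ref{hot}. \qed

\end{document}
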